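\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\def\NC{\mathrm{NC}}\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}
\def\AA{\mathbb A}\def\BB{\mathbb B}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cW{\mathcal W}\def\cP{\mathcal P}
\def\cE{\mathcal E}\def\cU{\mathcal U}\def\cV{\mathcal V}

\title{Boolean orbits on noncrossing partitions of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marberg defined an abelian group action on labeled noncrossing set partitions whose orbits explain Coker's identity for the Narayana polynomial. We extend his orbit theorem to every finite Coxeter group $W$, by proving that the lattice of $W$-noncrossing partitions is a disjoint union of Boolean sublattices placed symmetrically about its middle rank. This answers a question of M\"uhle for all real reflection groups. The main new cases are $E_6$, $E_7$ and $E_8$, which we treat with quiver representations. No computer calculation is needed.
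\end{abstract}

\section{Introduction}

Let $W$ be a finite Coxeter group of rank $n$, with Coxeter element $c$ and reflection length $\ell$. Write $u\leq w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. The \emph{noncrossing partitions} of type $W$ are the elements of the interval $\NC(W)=[1,c]$, a lattice graded by $\ell$. In type $A_n$ this is the lattice of noncrossing partitions of $[n+1]=\{1,\dots,n+1\}$, ranked by the number of arcs.

A \emph{symmetric Boolean sublattice} is the image of an order-preserving injection $\phi:2^{[n-2k]}\to\NC(W)$ with $\ell(\phi(J))=k+|J|$. Such a map preserves joins and meets, because an element is the join of any two elements it covers, and dually. A partition of $\NC(W)$ into such sublattices is a \emph{symmetric Boolean decomposition}.

Marberg \cite{Mar} labels the arcs of a partition of $[n+1]$ by nonzero elements of an abelian group $\AA$, and lets $\AA^n$ act by modifying the arcs $(i,i+1)$. His main theorem \cite[Theorem 3.3]{Mar} describes the orbits. Each noncrossing orbit has one element with no arc $(i,i+1)$, and if that element has $k$ arcs then the orbit has size $|\AA|^{n-2k}$. For $\AA=\ZZ/2$ the orbits form a symmetric Boolean decomposition. Counting them proves Coker's identity, which is the type $A_n$ case of
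\begin{equation}\label{coker}
\sum_{w\in\NC(W)}x^{\ell(w)}=\sum_{k}\gamma_k\,x^k(1+x)^{n-2k},
\end{equation}
with $\gamma_k=\frac1{k+1}\binom{2k}{k}\binom n{2k}$. Marberg also has actions of types B and D, but they are defined on other posets and do not preserve $\NC(W)$. We prove the following.

\begin{theorem}\label{main}
For every finite Coxeter group $W$, the lattice $\NC(W)$ has a symmetric Boolean decomposition.
\end{theorem}

In Section~\ref{actions} this gives an action of $\AA^n$ on labeled noncrossing partitions of any type, whose orbits have size $|\AA|^{n-2k}$ and account for the terms of \eqref{coker}.

\begin{remark}
Theorem~\ref{main} is due to Simion and Ullman \cite{SU} in type A and to Hersh \cite{Her} in type B, where Reiner \cite{Rei} had found a symmetric chain decomposition. M\"uhle \cite{Muh} proved it for the groups $G(d,d,n)$, which include type D, and settled most exceptional groups of rank at most four by computer. He asked whether symmetric chain or Boolean decompositions exist for all well-generated complex reflection groups \cite[Question 1.1]{Muh}; see also \cite[Open Problem 3.5.12]{Arm}. We know of no earlier decomposition of either kind in types $E_6$, $E_7$, $E_8$. The numerical statement $\gamma_k\geq0$ was already known in all types \cite{Ath,Gor}.

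Our proof uses the classification and quotes type B from \cite{Her}. We do not treat the non-real exceptional groups in M\"uhle's question.
\end{remark}

The papers \cite{SU,Rei,Muh} sort noncrossing partitions by what happens to one point. Our first step is a quiver version of that idea, and the order in which we then collect the pieces was suggested by Gorsky's truncations of the cube \cite{Gor}. The posets that control the construction are the hammocks of Ringel and Vossieck \cite{RV,Rin2}.

Section~\ref{prelim} sets up the induction, and Section~\ref{posets} contains the main construction. Sections~\ref{ade} and \ref{e8} apply it to the simply laced groups. Section~\ref{other} handles the remaining types, and Section~\ref{actions} returns to actions and identities.

\section{Some elementary decompositions}\label{prelim}

We use the basic properties of $\NC(W)$ in \cite[Chapter 2]{Arm}. Every interval is isomorphic to the noncrossing partition lattice of a parabolic subgroup. For $u\leq c$, the map $x\mapsto xu$ is an isomorphism $[1,cu^{-1}]\to[u,c]$, with $xu=x\vee u$ and $xu\wedge cu^{-1}=x$. The same holds on the other side.

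Put $w^*=w^{-1}c$. A reflection $p$ is \emph{inner} for $w$ if $p\leq w$, and \emph{outer} if $p\leq w^*$. When $p,w\leq x\leq c$, these notions are the same in $[1,x]$ as in $[1,c]$.

Call a subset of $\NC(W)$ \emph{$r$-decomposable} if it is a disjoint union of Boolean sublattices, each occupying the ranks $k,k+1,\dots,r-k$ for some $k$. For example, $\{u\}$ is $2\ell(u)$-decomposable, and $\{1,p\}$ is $1$-decomposable for a reflection $p$. A product of Boolean lattices is Boolean, so we have:

\begin{observation}\label{prod}
Suppose $x\leq xy\leq c$. If $X\subset[1,x]$ is $r$-decomposable and $Y\subset[1,y]$ is $r'$-decomposable, then $XY$ is $(r+r')$-decomposable.
\end{observation}

For $z\leq c$ let $\Omega_c(z)=\{w\leq c: w\wedge z=w^*\wedge z=1\}$.

\begin{lemma}\label{zlemma}
We have $[1,c]=\bigsqcup_{v\leq z}\Omega_{cv^{-1}}(zv^{-1})\cdot[1,v]$. If $w=xu$ in the term indexed by $v$, then $w\wedge z=u$ and $w^*\wedge z=u^{-1}v$.
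\end{lemma}

\begin{proof}
Given $w$, put $u=w\wedge z$, $u'=w^*\wedge z$ and $v=uu'$. Then $v=u\vee u'\leq z$ and $u\leq w\leq c(u')^{-1}$, so $w=xu$ with $x\leq cv^{-1}$.

Now take any $u\leq v\leq z$ and $x\leq cv^{-1}$, and put $w=xu$. Since $z\wedge cv^{-1}=zv^{-1}$, we have $w\wedge z=(x\wedge zv^{-1})u$. Also $w^*\wedge z=w^*\wedge u^{-1}z$, and $uw^*u^{-1}=x^\circ\cdot vu^{-1}$ with $x^\circ=x^{-1}cv^{-1}$. The first formula, applied in $[1,cu^{-1}]$, gives $u(w^*\wedge z)u^{-1}=(x^\circ\wedge zv^{-1})vu^{-1}$. So the two meets are $u$ and $u^{-1}v$ exactly when $x\in\Omega_{cv^{-1}}(zv^{-1})$.
\end{proof}

Until Section~\ref{other}, $W$ is simply laced. Let $\cA$ be the category of representations of an orientation $\Gamma$ of its diagram, over an algebraically closed field. Its Euler form is $\chi=\dim\Hom-\dim\Ext$, where $\Ext=\Ext^1$. A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Ingalls and Thomas \cite{IT} give a lattice isomorphism $\cW\leftrightarrow w$ between the wide subcategories and $[1,c]$. Under it,
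\[{}^\perp\cW=\{X:\Hom(X,\cW)=\Ext(X,\cW)=0\}\leftrightarrow w^{-1}c\qquad\text{and}\qquad\cW^\perp\leftrightarrow cw^{-1}.\]
Each $\cW$ is again the category of representations of a Dynkin quiver.

We identify indecomposables, up to shift in $D^b(\cA)$, with roots up to sign and with reflections. An indecomposable lies in $\cW$ exactly when its root is in the span of the roots of $\cW$, and $p'\leq p^*$ exactly when $\chi(p',p)=0$. Two roots are \emph{totally orthogonal} if $\chi$ vanishes on them in both orders.

A \emph{sectional path} is a path $\pi=(p_1\to\dots\to p_k)$ in the Auslander--Reiten quiver $\ZZ\Gamma$ of $D^b(\cA)$ with $p_{i+2}\neq\tau^{-1}p_i$. The following facts are standard \cite{Hap}.
\begin{itemize}
\item After a change of orientation, which conjugates $c$, the path consists of indecomposable projectives, and all arrows in its component of $\Gamma$ point toward the vertex of $p_1$. Hence $p_1\cdots p_k\leq c$, and $\Hom(p_i,p_j)\neq0$ for $i\leq j$. In particular, \emph{if $p_i$ is outer and $p_j$ is inner then $j<i$}.
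\item A subpath contained in a thick subcategory is sectional there.
\item A sectional path extends to one whose ends lie in the $\tau$-orbits of leaves of $\Gamma$.
\item The anti-isomorphism $w\mapsto c^{-1}w$ onto $[1,c^{-1}]$ exchanges inner with outer, and the reversed path is sectional for $c^{-1}$. We call this \emph{duality}.
\end{itemize}
Define
\begin{align*}
\Theta_c(\pi)&=\{w:\text{no $p_i$ is inner or outer}\},\\
G_c(\pi)&=\{w:\text{some $p_i$ is inner and none is outer}\},\\
G'_c(\pi)&=\{w:\text{some $p_i$ is outer and none is inner}\}.
\end{align*}
Call $W$ \emph{good} if $\Theta_c(\pi)$ is $n$-decomposable for every sectional path $\pi$. We include the empty path, for which $\Theta_c(\pi)=\NC(W)$.

\begin{lemma}\label{G}
If the proper parabolic subgroups of $W$ are good, then $G_c(\pi)$ is $(n+1)$-decomposable and $G'_c(\pi)$ is $(n-1)$-decomposable.
\end{lemma}

\begin{proof}
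Sorting by the last inner term, respectively the first outer term, gives
\[G_c(\pi)=\bigsqcup_j p_j\,\Theta_{p_jc}(p_{j+1},\dots,p_k)\qquad\text{and}\qquad G'_c(\pi)=\bigsqcup_j\Theta_{cp_j}(p_1,\dots,p_{j-1}).\qedhere\]
\end{proof}

\begin{lemma}\label{extend}
Let $\pi^-$ be $\pi$ with its first or last term removed. If the proper parabolic subgroups of $W$ are good, then $\Theta_c(\pi^-)\setminus\Theta_c(\pi)$ is $n$-decomposable.
\end{lemma}

\begin{proof}
By duality we may remove $p_k$. Put $c'=cp_k$. The elements with $p_k$ outer form $\Theta_{c'}(\pi^-)$. Those with $p_k$ inner are the $xp_k$ such that $x\leq c'$ and no term of $\pi^-$ is inner for $x$. So the difference is $\Theta_{c'}(\pi^-)\{1,p_k\}\sqcup G'_{c'}(\pi^-)p_k$. Apply Lemma~\ref{G} and Observation~\ref{prod}.
\end{proof}

The last two lemmas of this section are needed only for $E_8$.

\begin{lemma}\label{pair}
Suppose $W$ and its parabolic subgroups are good, and $p_1\to p_2$ is sectional. Removing from $[1,c]$ the elements with $p_1$ inner and $p_2$ outer leaves an $n$-decomposable set.
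\end{lemma}

\begin{proof}
Use Lemma~\ref{zlemma} with $z=p_1p_2$, and let $p_3$ be the third reflection below $z$. The terms $v=1$ and $v=p_3$ together form $\Theta_c(p_1,p_2)$. The terms $v=p_1$ and $v=p_2$ have the form $\Theta_{cv}(p)\{1,v\}$. The removed elements are those with $v=z$ and $u=p_1$, so the term $v=z$ leaves $[1,cz^{-1}]\{1,p_2,p_3,z\}$.
\end{proof}

\begin{lemma}\label{typeA}
In type $A_n$ with $n\geq3$, let $c=s_1\cdots s_n$ and $z=s_4\cdots s_n$. Then $\Omega_c(z)$ is a disjoint union of intervals $[u,v]$ with $\ell(u)+\ell(v)=n$.
\end{lemma}

\begin{proof}
View $w$ as a partition of $[n+1]$. Then $w\wedge z=1$ says that $4,\dots,n+1$ lie in distinct blocks. Given this, $w^*\wedge z=1$ says that no $j\geq5$ is a singleton. So $w\in\Omega_c(z)$ exactly when each $j\geq5$ ends an arc $(i_j,j)$ with $i_j\leq3$, and then $i_{n+1}<\dots<i_5$.

Fix these arcs, and put $i_{n+2}=0$ and $i_4=3$. The partitions having them form an interval. Its least element has rank $n-3$. Its greatest element has the blocks $\{i_{j+1}+1,\dots,i_j\}\cup\{j\}$ for $4\leq j\leq n+1$, so it has rank $3$.
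\end{proof}

\section{Connections to representations of posets}\label{posets}

Let $\Gamma$ be connected, let $s$ be a leaf with neighbor $t$, and orient all arrows toward $s$. We assume that either $s$ has coefficient $1$ in the highest root, or $\Gamma=E_8$ and $s$ ends the long arm.

Let $S$ be the simple projective at $s$, and let $\cA'=S^\perp$ consist of the modules vanishing at $s$. Write $\bar X\in\cA'$ for the restriction $X/X_s$, and call its indecomposable summands the \emph{constituents} of $X$.

Let $\cP$ be the set of indecomposables $Y\in\cA'$ with $Y_t\neq0$. All of them have $\dim Y_t=1$. Indeed, in the first case the reflection of $Y$ at $s$ has coefficient $\dim Y_t$ at $s$, and in the second case $t$ has coefficient $1$ in the highest root of $E_7$. Order $\cP$ by setting $Y\leq Z$ if some map $Y\to Z$ is nonzero at $t$.

Building a module from its restriction is a problem about representations of $\cP$. We use the following standard consequences; see \cite[Chapter 2]{Rin1} and \cite{Rin2}.
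\begin{itemize}
\item[(H1)] The indecomposables with one-dimensional space at $s$ are the modules $X_F$, one for each antichain $F\subset\cP$. Here $\bar X_F=\bigoplus_{Y\in F}Y$, and each $Y_t$ maps nontrivially to the space at $s$. Some map $X_F\to X_{F'}$ is nonzero at $s$ exactly when each element of $F$ lies below an element of $F'$.
\item[(H2)] A three-element antichain gives an indecomposable with a plane at $s$, containing three distinct lines. So in the first case $\cP$ has width at most $2$. For $E_8$, the only root with coefficient greater than $1$ at $s$ is the highest root $\theta$, and its constituents form the unique three-element antichain of $\cP$.
\end{itemize}
We write $X_Y$ and $X_{YZ}$ without braces. Since $\chi(Y,S)=-1$ and $\chi(S,Y)=0$ for $Y\in\cP$,
\begin{equation}\label{euler}
\chi(X_F,X_{F'})=1-|F|+\chi(\bar X_F,\bar X_{F'})\qquad\text{and}\qquad\chi(Y,X_F)=\chi(Y,\bar X_F)-1.
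\end{equation}
Incomparable elements $Y,Z$ are totally orthogonal. Indeed, $Y\oplus Z$ is rigid, being the restriction of the rigid module $X_{YZ}$, and its endomorphism ring has dimension $2$ by \eqref{euler}. Note also that an indecomposable $X\notin\cA'$ with constituent $Y$ contains a copy of $X_Y$.

Let $\cW$ be wide. The exact functor $\Hom(S,-)$ on $\cW$ is represented by a map $S\to M$, with $M$ projective in $\cW$. If $M\neq0$ then $M/S\in{}^\perp\cW$. A summand $X_F$ of $M$ has $\dim\Hom(M,X_F)=1$, so no other summand maps to it.

The module $M$ has a constituent exactly when $w\in\Theta_c(S)$. Fix a linear extension $\prec$ of $\cP$, and let $D_Y$ be the set of $w$ for which $Y$ is the first constituent of $M$. Then
\begin{equation}\label{start}
[1,c]=[1,cS]\{1,S\}\sqcup\Theta_c(S)\qquad\text{and}\qquad\Theta_c(S)=\bigsqcup_{Y\in\cP}D_Y .
\end{equation}

\begin{lemma}\label{split}
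Suppose $\Hom(Y,\cW)=\Ext(X_Y,\cW)=0$. Then $M=M'\oplus M''$, where $M'$ and $M''$ represent $\Hom(X_Y,-)$ and $\Ext(Y,-)$ on $\cW$. Every indecomposable summand of $M'$ has a constituent $\geq Y$. There is an exact sequence $0\to M''\to N\to Y\to0$ with $N\in{}^\perp\cW$.
\end{lemma}

\begin{proof}
The sequence $0\to S\to X_Y\to Y\to0$ gives an exact sequence
\begin{equation}\label{functors}
0\to\Hom(X_Y,-)\to\Hom(S,-)\to\Ext(Y,-)\to0
\end{equation}
of exact functors on $\cW$. All three are represented by projectives, so the sequence splits. A summand of $M'$ receives a nonzero map from $X_Y$, and this map is nonzero at $s$ by \eqref{functors}. Finally, take $N$ to be the universal extension.
\end{proof}

Let $Q_Y$ be the set of $Z\succ Y$ that are incomparable with $Y$. Call a module \emph{$Y$-local} if its constituents lie in $\{Y\}\cup Q_Y$. Let $D'_Y$ be the set of $w$ such that
\begin{enumerate}
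\item[(i)] there is an exact sequence $0\to K\to N\to Y\to0$ with $K\in\cW$ $Y$-local and $N\in{}^\perp\cW$;
\item[(ii)] $\cW$ contains a $Y$-local indecomposable with constituent $Y$.
\end{enumerate}

\begin{proposition}\label{local}
We have $D_Y\subset D'_Y$. If $w\in D'_Y$, then Lemma~\ref{split} applies with $M''\cong K$, and $Y$ is a constituent of $M$. Moreover, $w\in D_Y$ unless $M'$ has a constituent that precedes $Y$ and is incomparable with it.
\end{proposition}

\begin{proof}
Let $w\in D_Y$. Since $Y$ is a quotient of $M/S$, we have $\Hom(Y,\cW)=0$. Since $X_Y\subset M$ and $\cA$ is hereditary, $\Ext(X_Y,\cW)=0$. So Lemma~\ref{split} applies. A summand of $M$ with constituent $Y$ gives (ii).

For (i), we show that each indecomposable summand $X$ of $M''$ is $Y$-local. We have $\Ext(Y,X)\neq0$, and no constituent of $X$ precedes $Y$. If $X=X_F$, then $\Hom(X_Y,X)=0$ by \eqref{functors}, so $F\subset Q_Y$. Suppose $X=\theta$. If $Y$ is a constituent of $\theta$, then $\theta$ is $Y$-local. Otherwise $Y$ lies below two of its constituents, by the uniqueness in (H2). Then $\Hom(X_Y,\theta)\to\theta_s$ is onto, so $\Ext(Y,\theta)=0$, a contradiction.

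Now let $w\in D'_Y$. By (i), $\Hom(Y,\cW)=0$ and $K$ represents $\Ext(Y,-)$. As $\Ext(Y,\bar K)=0$, the module $Y$ is a summand of $\bar N$. Its preimage in $N$ is a sum of copies of $S$ with one of $X_Y$ or $Y$. In either case $\Ext(X_Y,\cW)=0$, so Lemma~\ref{split} applies.

The module in (ii) is not $Y$, so it receives a map from $X_Y$ that restricts to a split injection of $Y$. This map factors through $M'$, so $Y$ is a constituent of $M'$. No constituent of $M''$ precedes $Y$. The constituents of each summand of $M'$ form an antichain containing an element $\geq Y$, so none of them is $<Y$. The last claim follows.
\end{proof}

In particular $D_Y=D'_Y$ if $Y$ precedes everything incomparable with it.

Now suppose that $Q_Y$ is a chain $Z_1<\dots<Z_k$, and that it contains every element below $Z_k$ that is incomparable with $Y$. We allow $k=0$. Put
\[p_0=X_Y,\qquad p_l=X_{YZ_l},\qquad x_l=X_{Z_l},\qquad\pi_j=(p_0,\dots,p_{j-1}).\]
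Let $y$ be the reflection of $Y$, and put $c_0=cy$ and $c_l=c_0p_l$ for $l\geq1$.

\begin{proposition}\label{chain}
The path $\pi_{k+1}$ is sectional in $Y^\perp$, and
\begin{equation}\label{formula}
D'_Y=G_{c_0}(\pi_{k+1})\ \sqcup\bigsqcup_{1\leq j\leq k}G_{c_j}(\pi_j)\{1,x_j\}\ \sqcup\bigsqcup_{1\leq j<l\leq k}G_{c_lp_j}(\pi_j)\,x_l .
\end{equation}
If all parabolic subgroups of corank at least $2$ are good, then each term is $n$-decomposable.
\end{proposition}

\begin{proof}
By \eqref{euler}, each $p_i$ lies in $Y^\perp$. Suppose $p_i\to X\to p_j$ is nonzero at $s$, with $X\in Y^\perp$ indecomposable. Composing with $X_Y\to p_i$ and $p_j\to Y$ shows that $Y$ is a constituent of $X$. Then $X\neq\theta$, since $\chi(Y,\theta)$ would be $-1$. By (H1), $X=p_l$ with $i\leq l\leq j$. Hence $p_i\to p_{i+1}$ is irreducible in $Y^\perp$. Also $p_{i+2}\neq\tau^{-1}p_i$, since otherwise the mesh relation would factor $p_i\to p_{i+2}$ through middle terms other than $p_{i+1}$.

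Condition (ii) says that some $p_i$ is inner. Given (ii), the summands of $K\cong M''$ are $Y$-local, differ from $S$, and satisfy $\Ext(Y,-)\neq0$. So they are among the $x_l$, and there is at most one. Thus (i) says that either $y$ is outer, or $x_l$ is inner and $p_l$ is outer for some $l$, and these cases are mutually exclusive.

Let $A$ be the set of $w\leq c_0$ for which some $p_i$ is inner. Since $c=c_lp_ly=c_lx_lp_l$, we get
\[D'_Y=A\sqcup\bigsqcup_{l}\,(A\cap[1,c_l])\,x_l .\]
Sort the elements of $A$ by their first outer term $p_j$. Those with no outer term form $G_{c_0}(\pi_{k+1})$, and those with first outer term $p_j$ form $G_{c_j}(\pi_j)$. The latter set meets $[1,c_l]$ in $\varnothing$, in itself, or in $G_{c_lp_j}(\pi_j)$, according as $l<j$, $l=j$ or $l>j$. This proves \eqref{formula}.

The elements $c_0$, $c_j$, $c_lp_j$ have ranks $n-1$, $n-2$, $n-3$. By Lemma~\ref{G}, the three kinds of term are $r$-decomposable for $r=n$, $r=(n-1)+1$ and $r=(n-2)+2$.
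\end{proof}

When $Q_Y=\varnothing$, formula \eqref{formula} reads $D'_Y=[X_Y,c_0]$. On this interval $M=X_Y$, so here too $D_Y=D'_Y$.

\section{Decompositions in types $A$, $D$, $E_6$ and $E_7$}\label{ade}

\begin{proposition}\label{minuscule}
Suppose $s$ has coefficient $1$ in the highest root, and all parabolic subgroups of corank at least $2$ are good. Then $\Theta_c(\pi)$ is $n$-decomposable for each sectional path $\pi$ starting at $S$.
\end{proposition}

\begin{proof}
The terms of $\pi$ are uniserial projectives $S,X_{T_1},\dots,X_{T_h}$. The chain $T_1<\dots<T_h$ is an order ideal of $\cP$, since an indecomposable with a nonzero map to a projective is a submodule of it.

As $\cP$ has width at most $2$, it is a disjoint union of two chains $C_1$ and $C_2$. We may exchange the chains on each component of the incomparability graph. An element incomparable with some $T_j$ is incomparable with $T_h$, so we can arrange that every $T_j$ lies in $C_2$.

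Choose $\prec$ so that $Y\in C_1$ precedes $Z\in C_2$ unless $Z<Y$. Then $Q_Y=\varnothing$ for $Y\in C_2$. Each $Y\in C_1$ precedes all elements incomparable with it, and these form a chain. So every $D_Y$ is given by \eqref{formula}. It remains to show that each term there is contained in $\Theta_c(\pi)$ or disjoint from it.

Let $w\in D_Y$. By (H1), some $X_{T_j}$ is inner exactly when some $X_{T_j}$ is a summand of $M$. If $T_j<Y$, then $X_{T_j}$ is not a summand of $M$. It is not outer either, since it maps to an inner $p_i$.

If $Y\in C_2$, then $Y$ is one of the $T_j$ or lies above all of them. So $D_Y$ is disjoint from $\Theta_c(\pi)$ or contained in it.

If $Y\in C_1$, the $T_j$ that are not below $Y$ form an initial segment $Z_1,\dots,Z_g$ of $Q_Y$. The module $x_l$ is a summand of $M$ exactly when $M''=x_l$. So an element with $M''=x_l$ is excluded if $l\leq g$. It lies in $\Theta_c(\pi)$ if $l>g$, because $x_1,\dots,x_g$ map to $x_l$ and so are not outer. If $M''=0$ then $y$ is outer, and $x_l$ is outer exactly when $p_l$ is. Hence $D_Y\cap\Theta_c(\pi)$ consists of the first term of \eqref{formula}, the terms of the second kind with $j>g$, and those of the third kind with $l>g$.
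\end{proof}

\begin{theorem}\label{good}
Every simply laced group with no factor of type $E_7$ or $E_8$ is good. The lattice $\NC(E_7)$ has a symmetric Boolean decomposition.
\end{theorem}

\begin{proof}
We prove the first claim by induction on $n$, the case $n\leq1$ being clear. By Observation~\ref{prod} we may assume $W$ is irreducible. By Lemma~\ref{extend} it suffices to treat a path joining the orbits of two leaves. In types $A_n$, $D_n$ and $E_6$, at most one leaf has coefficient greater than $1$ in the highest root. By duality we may start the path at a leaf with coefficient $1$, and Proposition~\ref{minuscule} applies.

In type $E_7$, the end of the long arm has coefficient $1$ and all proper parabolic subgroups are good. Use \eqref{start} and Proposition~\ref{minuscule} with $\pi=(S)$.
\end{proof}

\section{Decompositions in type $E_8$}\label{e8}

Here $\cA'$ has type $E_7$. Number its diagram as the path $1,3,4,5,6,7$ with $2$ attached to $4$, so that $t=7$. Write $i_r$ for the module in the $\tau$-orbit of vertex $i$ and in column $r$ of the Auslander--Reiten quiver, with the simple projective $7_0$ in column $0$. Knitting gives the $27$ elements of $\cP$, which we list in our chosen order $\prec$:
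\begin{gather*}
7_0,\ 6_1,\ 5_2,\ 4_3,\ 3_4,\ 1_5,\ 2_4,\ 4_5,\ 3_6,\ 5_6,\ 4_7,\ 2_8,\ 6_7,\ 5_8,\\
4_9,\ 3_{10},\ 1_{11},\ 7_8,\ 6_9,\ 5_{10},\ 4_{11},\ 3_{12},\ 2_{12},\ 4_{13},\ 5_{14},\ 6_{15},\ 7_{16}.
\end{gather*}
The partial order is generated by the relations $i_r<j_{r+1}$ for adjacent $i,j$. Put
\[q=6_7,\qquad a=7_8,\qquad m=5_8,\qquad b=2_8,\qquad q'=6_9.\]
The three-element antichain is $\{a,m,b\}$. The following can be read off from the list.
\begin{itemize}
\item Each of $3_4,1_5,3_6,4_7,4_9,3_{10},1_{11},3_{12}$ precedes all elements incomparable with it, and these lie in the chain $2_4<4_5<5_6<6_7<7_8<6_9<5_{10}<4_{11}<2_{12}$.
\item We have $Q_m=\{a\}$, and $b$ is the only other element incomparable with $m$.
\item The element $b$ precedes all elements incomparable with it, and $Q_b=\{q,m,a,q'\}$.
\item Every other $Y$ has $Q_Y=\varnothing$.
\end{itemize}
All parabolic subgroups of rank at most $6$ are good by Theorem~\ref{good}. So Proposition~\ref{chain} shows that $D_Y$ is $8$-decomposable for $Y\neq m,b$. In view of \eqref{start} and the $E_7$ case, the next two lemmas prove Theorem~\ref{main} for $E_8$.

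\begin{lemma}
The set $D_m$ is $8$-decomposable.
\end{lemma}

\begin{proof}
Proposition~\ref{chain} applies with $p_0=X_m$ and $p_1=X_{ma}$, and gives
\[D'_m=[p_1,c_0]\ \sqcup\ p_0\,\Theta_{p_0c_0}(p_1)\ \sqcup\ G_{c_1}(p_0)\{1,x_1\}.\]
On the last two terms $p_0$ is inner, so $M'=X_m$ and these terms lie in $D_m$. For $w\in[p_1,c_0]$ we have $M=M'$, and $w\notin D_m$ exactly when $b$ is a constituent of $M$. We claim that this happens exactly when $X_{mb}$ is inner and $X_{mab}$ is outer.

Since $\theta\notin m^\perp$, each summand of $M$ is some $X_F$ with an element of $F$ at least $m$. One summand maps to $X_{ma}$ and so is $X_m$ or $X_{ma}$. Every element greater than $m$ lies above $a$ or $b$. As no summand maps to another, (H1) shows that $b$ is a constituent only if $M=X_{ma}\oplus X_{mb}$. In that case $M/S$ has the dimension vector of $m\oplus X_{mab}$. Since $m$ is outer, so is $X_{mab}$.

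Conversely, suppose $X_{mb}$ is inner and $X_{mab}$ is outer. Then $X_m$ is not inner, as $\chi(X_{mab},X_m)=-1$. So a summand of $M$ mapping to $X_{mb}$ must be $X_{mb}$ itself. This proves the claim.

By \eqref{euler}, $X_{mb}$ and $X_{mab}$ lie in ${}^\perp X_{ma}\cap m^\perp$, which corresponds to $p_1c_0$. By (H1) the map $X_{mb}\to X_{mab}$ is irreducible there. Apply Lemma~\ref{pair} to $[1,p_1c_0]$ and multiply by $p_1$.
\end{proof}

\begin{lemma}
The set $D_b=D'_b$ is $8$-decomposable.
\end{lemma}

\begin{proof}
There is an almost split sequence $q\to m\oplus a\to q'$ in $\cA'$. So $Q_b$ generates a wide subcategory of type $A_3$, totally orthogonal to $b$. Up to sign its roots are the elements of $Q_b$ together with $m-q$ and $a-q$, and the last two vanish at $t$. Let $\cE\leftrightarrow z$ be the rank $5$ wide subcategory generated by $S$, $b$ and $Q_b$. In $\cE$ the module $b$ is simple and injective, and every indecomposable outside $\cA'$ is $b$-local.

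Let $y$ be the reflection of $b$. Given $w$, let $u\leftrightarrow\cU$ and $v\leftrightarrow\cV$ be as in Lemma~\ref{zlemma}. Condition (i) implies $y\leq v$ and $y\not\leq u$. Conversely, if $y\leq v$ and $y\not\leq u$, then $\Hom(b,\cU)=0$. The universal extension of $b$ by a projective $K$ of $\cU$ then lies in $\cV\cap{}^\perp\cU\subset{}^\perp\cW$. No summand of $K$ lies in $\cA'$, so (i) holds. Given (i), condition (ii) says that $\Hom(\cU,b)\neq0$, that is, $u\not\leq yv$. Therefore
\[D_b=\bigsqcup_{y\leq v\leq z}\Omega_{cv^{-1}}(zv^{-1})\cdot B_v,\qquad\text{where }B_v=\{u\leq v:\ y\not\leq u,\ u\not\leq yv\}.\]
The set $B_v$ is the image of $\Theta_v(y)$ under the anti-automorphism $u\mapsto u^{-1}v$, so it is $\ell(v)$-decomposable. It remains to show that $\Omega_{cv^{-1}}(zv^{-1})$ is $(8-\ell(v))$-decomposable whenever $B_v\neq\varnothing$.

Fix such a $v$, and let $\cE'=\cE\cap\cV^\perp\leftrightarrow zv^{-1}$. This category has rank at most $3$ and lies in $b^\perp$. The category $\cV$ contains an indecomposable other than $b$ with constituent $b$. Each such module maps nontrivially to $X_{bq'}$, by (H1) and because $X_{bm}$ is a quotient of $\theta$. Hence $X_{bq'}\notin\cE'$.

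The modules $q,a,m,b,4_9,3_{10},1_{11}$ form a slice. On them $\chi(U,U')$ is $1$ if the slice has a path from $U$ to $U'$, and $0$ otherwise. It follows that the roots
\[g_1=1_{11}-3_{10},\qquad g_2=3_{10}-4_9,\qquad g_3=4_9-m-b\]
form a simple system of type $A_3$ for $\cE^\perp$, with $cz^{-1}=g_1g_2g_3$. Evaluating on the basis $S,b,q,m,a$ shows that on $\cE$ we have $\chi(g_1,-)=\chi(g_2,-)=0$ and $\chi(g_3,-)=-\chi(X_{bm},-)$.

The indecomposables of $\cE\cap b^\perp$ are the six in our $A_3$ subcategory, together with $X_b$, $X_{bq}$, $X_{bm}$, $X_{ba}$, $X_{bma}$ and $X_{bq'}$. On these, $\chi(X_{bm},X)=\chi(m,\bar X)$. So the roots of $\cE'$ on which $\chi(g_3,-)$ is nonzero are among
\[X_{bm},\qquad X_{bma},\qquad m,\qquad q',\qquad m-q.\]
We have $\chi(X,X')\neq0$ whenever $X$ comes before $X'$ in this list, so no two of them are totally orthogonal.

Orient the rank $\leq4$ category generated by $g_3$ and $\cE'$ so that $g_3$ is the simple module at a source. The other simples $e_1,\dots,e_r$ then generate $\cE'$, and $\chi(g_3,-)$ is nonzero on the roots of $\cE'$ whose support contains a neighbor of $g_3$. Two neighbors would be totally orthogonal. If the neighbor were the middle vertex of an $A_3$, then two of the four roots supported there would be totally orthogonal. So $g_3$ has at most one neighbor, and it is an end of a path of $e_i$'s.

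Thus $g_1,g_2,g_3,e_1,\dots,e_r$ is a simple system for $cv^{-1}$, and the component of the $g_i$ is a path beginning $g_1,g_2,g_3$. If there is another component, then $\Omega_{cv^{-1}}(zv^{-1})$ is empty. Otherwise, conjugating by the $e_i$ not adjacent to $g_3$ orients the path linearly, and Lemma~\ref{typeA} and Theorem~\ref{good} finish the proof.
\end{proof}

\section{Analogues in other types}\label{other}

Theorem~\ref{main} is clear in rank at most $2$, and it holds in type $B_n$ by \cite[Theorems 5 and 7]{Her}. By Observation~\ref{prod}, only $H_3$, $F_4$ and $H_4$ remain.

Number the simple reflections along the diagram, and take $c=s_2s_1s_3$ or $c=s_2s_4s_1s_3$. Let $\hat s_i$ be the subword omitting $s_i$. The subwords of $c$ form a Boolean sublattice $B$. Write $x^{(j)}=c^{-j}xc^j$. Each of these groups contains $-1$, so the atoms of $[1,c]$ are the distinct elements $s_i^{(j)}$ with $j$ taken modulo half the Coxeter number \cite{Ste}. The coatoms are then the distinct elements $\hat s_i^{(j)}$.

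For $H_3$, the pairs $\{s_i^{(j)},\hat s_{i+1}^{(j)}\}$, with $i$ modulo $3$, match the atoms with the coatoms. Replacing the three pairs with $j=0$ by $B$ gives the decomposition.

In rank $4$, call a Boolean sublattice occupying ranks $1,2,3$ a \emph{diamond}. It suffices to find disjoint diamonds that avoid $B$ and contain all atoms and coatoms outside $B$, since the remaining elements have rank $2$ and can stand alone.

Write $(i,r)$ for $s_i^{(j)}$, where $r=2j$ for odd $i$ and $r=2j-1$ for even $i$. With simple roots $\alpha_i$ of equal length, the root of $(i,r)$ is given by
\[\beta(i,r+1)+\beta(i,r-1)=\sum_{k\neq i}2\cos(\pi/m_{ik})\,\beta(k,r),\]
starting from $\beta(i,0)=\alpha_i$ for odd $i$ and $\beta(i,-1)=-\alpha_i$ for even $i$. Take $m_{34}=5$ in type $H_4$, and let $\varphi$ be the golden ratio. Up to sign, $(1,-2)$ has root $\alpha_1+\alpha_2$ in both types, and the other roots we need are
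\[\begin{array}{c|c|c}
&F_4&H_4\\\hline
(4,1)&\alpha_3+\alpha_4&\varphi\alpha_3+\alpha_4\\
(1,2)&\alpha_2+\sqrt2\,\alpha_3&\alpha_2+\alpha_3\\
(3,-2)&\sqrt2\,\alpha_2+\alpha_3+\alpha_4&\alpha_2+\alpha_3+\varphi\alpha_4\\
(1,-4)&\alpha_2+\sqrt2(\alpha_3+\alpha_4)&\alpha_3+\varphi\alpha_4\\
(4,-3)&\sqrt2\,\alpha_2+\alpha_3&\\
(1,4)&&\varphi(\alpha_3+\alpha_4)
\end{array}\]
We specify an element of rank $2$ by the set of reflections below it. Each one listed below is, up to conjugation by $c$, the join of some $s_i$ with a reflection from a standard parabolic subgroup not containing $s_i$. Such a join has rank $2$ because $s_i$ is initial or final in $c$. The containments can be read from the roots.

\begin{proposition}
The lattices $\NC(H_4)$ and $\NC(F_4)$ have symmetric Boolean decompositions.
\end{proposition}

\begin{proof}
For $H_4$, take the following four diamonds, listed from bottom to top:
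\[\begin{array}{c|ll|c}
(1,0)&\{(1,0),(4,-1)\}&\{(1,0),(1,4)\}&\hat s_2\\
(2,-1)&\{(1,-4),(3,-2),(2,-1)\}&(2,-1)\vee(4,1)&\hat s_1\\
(3,0)&\{(1,0),(3,0)\}&\{(2,-1),(3,0),(1,2)\}&\hat s_4\\
(4,-1)&\{(2,-1),(4,-1)\}&\{(1,-2),(4,-1)\}&\hat s_3
\end{array}\]
The join $(2,-1)\vee(4,1)$ has five reflections. Conjugation by $c$ adds $2$ to $r$, so the eight middle elements lie in distinct orbits. These orbits are free, since the order of a stabilizer divides $15$ and divides the number of reflections with each first coordinate. Hence the $60$ conjugates of the diamonds are disjoint and contain all atoms and coatoms.

Four of the rank $2$ elements of $B$ occur in the table. The other two,
\[\{(1,-2),(2,-1),(1,0)\}\qquad\text{and}\qquad\{(1,-4),(4,-1),(3,0),(4,1),(1,4)\},\]
lie in none of the eight orbits. So we may replace the four listed diamonds by $B$.

For $F_4$, let $\Delta_i$ be the $i$th row of
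\[\begin{array}{c|ll|c}
(1,0)&e_1=\{(1,0),(3,0)\}&f_1=\{(1,0),(4,-1)\}&\hat s_2\\
(2,-1)&e_2=\{(1,-2),(2,-1),(1,0)\}&f_2=\{(4,-3),(2,-1),(3,0),(1,2)\}&\hat s_4\\
(3,-2)&e_3=\{(4,-3),(3,-2),(4,-1)\}&f_3=\{(1,-4),(3,-2),(2,-1),(4,1)\}&\hat s_1\\
(4,-1)&e_4=\{(2,-1),(4,-1)\}&f_4=\{(1,-2),(4,-1)\}&\hat s_3
\end{array}\]
Again the middle elements lie in distinct free orbits, so the $24$ diamonds $\Delta_i^{(j)}$ are disjoint and contain all atoms and coatoms. The rank $2$ elements of $B$ are $e_1,f_1,e_2,f_2,e_3^{(1)},e_4$. Remove $\Delta_1,\dots,\Delta_4$, $\Delta_1^{(-1)}$ and $\Delta_3^{(1)}$, and insert $B$ together with
\[\bigl\{(3,-2),\ e_1^{(-1)},\ e_3,\ \hat s_2^{(-1)}\bigr\}\qquad\text{and}\qquad\bigl\{(1,-2),\ f_3^{(1)},\ f_4,\ \hat s_1^{(1)}\bigr\}.\]
These are diamonds: the first is conjugate to $\{s_3,s_1s_3,s_4s_3,\hat s_2\}$, and for the second we have $f_4^{(-1)}=\{(1,-4),(4,-3)\}\leq\hat s_1$. The inserted sets are disjoint, use only removed elements of ranks $1,2,3$, and cover all removed atoms and coatoms.
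\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Actions and identities in all types}\label{actions}

The reflections below $w\in\NC(W)$ generate a parabolic subgroup of rank $\ell(w)$. Call its simple reflections the \emph{arcs} of $w$; in type A they are the usual arcs.

Fix a symmetric Boolean decomposition, and let $\gamma_k$ be the number of parts with least rank $k$. Parametrize each such part by a map $\phi$ as in the introduction. For $w=\phi(J)$, designate $k$ arcs as \emph{fixed} and number them, and index the remaining arcs by $J$. Given abelian groups $\AA$ and $\BB$, let $\NC(W,\AA,\BB)$ be the set of noncrossing partitions with fixed arcs labeled by $\AA\setminus\{0\}$ and other arcs labeled by $\BB\setminus\{0\}$. For $\AA=\BB$ this is simply the set of all $\AA$-labeled noncrossing partitions.

\begin{theorem}\label{action}
The group $\BB^n$ acts on $\NC(W,\AA,\BB)$ with the following properties.
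\begin{enumerate}
\item[(1)] An element of $\BB^n$ with one nonzero coordinate changes the underlying partition by at most one cover relation.
\item[(2)] The partitions underlying an orbit form a symmetric Boolean sublattice.
\item[(3)] Each orbit has a unique element with only fixed arcs. If that element has $k$ arcs, then the orbit has size $|\BB|^{n-2k}$.
\end{enumerate}
In particular, writing $k(w)$ for the number of fixed arcs of $w$,
\[\sum_{w\in\NC(W)}x^{k(w)}y^{\ell(w)-k(w)}=\sum_k\gamma_k\,x^k(1+y)^{n-2k}.\]
\end{theorem}

\begin{proof}
The labeled elements over a part with least rank $k$ correspond to the pairs in $(\AA\setminus\{0\})^k\times\BB^{n-2k}$, the set $J$ being the support of the second entry. Let $\BB^n$ act by adding its first $n-2k$ coordinates to that entry. All the claims follow.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item[(i)] In type A we may use the orbits of \cite{Mar} as the parts, and call an arc fixed when it is not of the form $(i,i+1)$. The identity then becomes \cite[Theorem 3.4(2)]{Mar}. In general our action depends on choices.
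\item[(ii)] Setting $x=y$ gives \eqref{coker}. So $(\gamma_0,\gamma_1,\dots)$ is determined by the Narayana numbers. It equals $(1,30,69,13)$ for $E_6$, $(1,56,245,140)$ for $E_7$, and $(1,112,840,1024,120)$ for $E_8$.
\end{enumerate}
\end{remarks}

A Boolean lattice has a symmetric chain decomposition, and a poset with such a decomposition is strongly Sperner. This gives a final consequence, whose last assertion was obtained for the exceptional groups by computer in \cite{Muh}.

\begin{corollary}
For every finite Coxeter group $W$, every interval of $\NC(W)$ has a symmetric chain decomposition. In particular, $\NC(W)$ is strongly Sperner.
\end{corollary}

\end{document}
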